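\documentclass[a4paper,12pt]{amsart}
\usepackage[matrix,arrow]{xy}
\usepackage[english]{babel}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{summ}[thm]{Summary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Div}{\operatorname{Div}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Prin}{\operatorname{Prin}}
\newcommand{\ind}{\operatorname{in}}
\renewcommand{\div}{\mathrm{div}}
\def\O{\mathcal O}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\def\md{\underline{d}}
\def\me{\underline{e}}
\def\mk{\underline{k}}
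\newcommand{\MaG}{M^{\rm alg}(G)}
\newcommand{\rmax}{r^{\rm max}}
\newcommand{\ralg}{r^{\rm alg}}
\newcommand{\lm}{G^{\bullet}}

\begin{document}
\title[Algebraic and combinatorial rank]{The exact range in which the algebraic and the combinatorial rank agree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

This paper answers the following question.

For which values of the genus, the degree and the rank is the rank of a divisor on a graph always computed by line bundles on nodal curves?

To make it precise, let $G$ be a weighted graph of genus $g$ and let $\MaG$ be the set of nodal curves with dual graph $G$. The multidegree of a line bundle on such a curve $X$ is a divisor on $G$. For $\md\in\Div(G)$ and $\delta\in\Pic^d(G)$ one sets
\begin{gather*}
\rmax(X,\md):=\max_{L\in\Pic^{\md}(X)}h^0(X,L)-1,\qquad
r(X,\delta):=\min_{\md\in\delta}\rmax(X,\md),\\
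\ralg(G,\delta):=\max_{X\in\MaG}r(X,\delta).
\end{gather*}
Caporaso \cite{Cap} conjectured that this \emph{algebraic rank} equals the combinatorial rank of \cite{BN} and \cite{AC}:
\begin{equation}\label{conj}
\ralg(G,\delta)=r_G(\delta).
\end{equation}
She proved \eqref{conj} for $d\leq 0$ and for $d\geq 2g-2$, for $g\leq 1$, for stable graphs of genus $2$, and for graphs with one vertex. She also raised the problem of determining its range of validity.

Here is what has been found since. Caporaso, Len and Melo \cite{CLM} proved that $\ralg\leq r_G$ always holds, with equality in several cases, among them $r_G\leq 0$. They also gave the first counterexamples to \eqref{conj}. Kawaguchi and Yamaki \cite{KY1}, \cite{KY2} proved \eqref{conj} for non-hyperelliptic graphs of genus $3$, and for hyperelliptic graphs in characteristic other than $2$. Len \cite{Len} obtained counterexamples from non-realizable matroids, and Barbosa, Christ and Melo \cite{BCM} gave one of genus $6$ and degree $5$. All the published counterexamples known to us have genus at least $6$ and combinatorial rank at least $2$.

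Our first result determines the range completely. The ground field is algebraically closed, of any characteristic.

\begin{mainthm}\label{A}
Fix integers $g\geq 0$, $d$ and $r$. Identity \eqref{conj} holds for every graph $G$ of genus $g$ and every $\delta\in\Pic^d(G)$ with $r_G(\delta)=r$ if and only if
$$
r\leq 0,\qquad\text{or}\qquad r\leq d-g+1,\qquad\text{or}\qquad d\leq 2r.
$$
Consequently, it holds for all classes of degree $d$ on all graphs of genus $g$ if and only if
$$
d\leq 2\qquad\text{or}\qquad d\geq 2g-4,
$$
and it holds in all degrees if and only if $g\leq 3$. In every other case there is a counterexample which is stable, and one which is weightless and loopless.
\end{mainthm}

In characteristic other than $2$ the ``if'' part can be assembled from \cite{CLM}, \cite{KY2} and Coppens' Clifford theorem for graphs \cite{Cop}. What is new is the ``if'' part in characteristic $2$, and the ``only if'' part.

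One may still hope that the two ranks stay close to each other. They do not: in a wide range of degrees, the inequalities $0\leq\ralg\leq r_G$ are the only constraints.

\begin{mainthm}\label{B}
Let $g,d,r,s$ be integers such that
$$
r\geq 1,\qquad 0\leq s\leq r,\qquad 29r\leq d\leq g-26r.
$$
Then there are a weightless graph $G$ of genus $g$ and a class $\delta\in\Pic^d(G)$ with $r_G(\delta)=r$ and $\ralg(G,\delta)=s$.
\end{mainthm}

In particular, for every $g\geq 55$ there is a class of algebraic rank $0$ and combinatorial rank $\lfloor g/55\rfloor$. This is optimal up to the constant, since $\ralg=0$ forces $d\leq g$, and hence $r_G\leq g/2$.

Finally, the case of graphs with one vertex extends to all graphs in the form of two estimates. The examples of Theorem~\ref{B} show that both are sharp up to constant factors.

\begin{mainthm}\label{C}
Let $G$ have $n$ vertices, and let $b$ be the first Betti number of $G$ with its loops removed. There is $X\in\MaG$ such that for every $\delta\in\Pic(G)$
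$$
r_G(\delta)\leq r(X,\delta)+b\qquad\text{and}\qquad r_G(\delta)+1\leq 2n\bigl(r(X,\delta)+1\bigr).
$$
\end{mainthm}

Section~\ref{sec1} collects some estimates for the two ranks and proves Theorem~\ref{C}. Section~\ref{sec2} proves the positive half of Theorem~\ref{A}. The negative half and Theorem~\ref{B} are proved in Section~\ref{sec3}. We do not determine the largest possible value of $r_G-\ralg$ in a given degree; see Example~\ref{cliffone}.

\section{Estimates for the two ranks}\label{sec1}

The following conventions are in force throughout.

Curves are projective, connected, reduced and nodal, over an algebraically closed field $\Bbbk$. Graphs are finite, connected and vertex weighted.

A curve $X=\cup_{v\in V(G)}C_v$ in $\MaG$ comes with an identification of its dual graph with $G$. We write $h(X,\md):=\rmax(X,\md)+1$.

$g(v)$ is the weight of $v$ plus the number of loops at $v$, that is, the arithmetic genus of $C_v$.

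$G_0$ is $G$ without its loops and weights, and $b=b(G)$ is its genus. Thus $g=b+\sum_v g(v)$ and $\Pic(G)=\Pic(G_0)$.

$\lm$ is obtained from $G_0$ by adding, for every $v$, new vertices $v^1,\ldots,v^{g(v)}$, each joined to $v$ by two edges. By definition $r_G(\md)$ is the Baker--Norine rank of $\md$ on $\lm$. Note that $2v^i\sim 2v$.

For $v\notin Z\subset V(G)$, the number of edges from $v$ to $Z$ is $(v\cdot Z)$. The divisor of $f:V(G)\to\Z$ is given by $\div(f)(v)=\sum_{w\neq v}(f(v)-f(w))(v\cdot w)$. The canonical divisor is $\mk_G$.

\subsection{Known facts}
We use the following results.
\begin{enumerate}[(F1)]
\item (\cite{BN}, \cite{AC}) For $\delta\in\Pic^d(G)$ we have $r_G(\delta)-r_G(\mk_G-\delta)=d-g+1$. If $r_G(\delta)\geq0$ and $r_G(\delta')\geq 0$, then $r_G(\delta+\delta')\geq r_G(\delta)+r_G(\delta')$. If $0\leq d\leq 2g-2$, then $r_G(\delta)\leq d/2$.
\item (\cite[Prop.~2.6]{CLM}) The same Riemann--Roch formula holds for $\rmax(X,\cdot)$, for $r(X,\cdot)$ and for $\ralg(G,\cdot)$.
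\item (\cite[Thm~4.2]{CLM}) $\ralg(G,\delta)\leq r_G(\delta)$.
\end{enumerate}
For $\gamma\geq0$ define a non-decreasing function on $\Z$ by
$$
\eta_\gamma(a):=\begin{cases}0&\text{if } a<0,\\ \max\{\lfloor a/2\rfloor+1,\ a-\gamma+1\}&\text{if } a\geq0.\end{cases}
$$
By Riemann--Roch and Clifford's theorem for integral curves \cite{EKS}, a line bundle of degree $a$ on an integral curve $C$ of arithmetic genus $\gamma$ has $h^0\leq\eta_\gamma(a)$. If $C$ is a double cover of $\PP^1$ the bound is attained, so that $h(C,a)=\eta_\gamma(a)$.

In every characteristic there are integral separable double covers of $\PP^1$ with any given geometric genus and number of nodes. Indeed, start from a smooth one and identify the two points in some of its unramified fibers.

\begin{remark}\label{sub}
Let $\emptyset\neq Z\subset V(G)$, and let $M$ be a line bundle on $X_Z:=\cup_{v\in Z}C_v$ with $\deg_{C_v}M\leq\md(v)-(v\cdot Z^c)$ for all $v\in Z$. Then
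$$h(X,\md)\geq h^0(X_Z,M).$$
To see this, twist $M$ by the points of $X_Z\cap X_{Z^c}$ and by further smooth points, and extend the result to a line bundle of multidegree $\md$ on $X$. The sections of $M$ then extend by zero. In particular $h(X,\md)$ is non-decreasing in $\md$.
\end{remark}

The next lemma is known (see \cite{CLM} and \cite{KY2}); we include the short proof.

\begin{lemma}\label{eff}
If $r_G(\delta)\geq0$, then $\delta$ contains an effective divisor of $G$, and $r(X,\delta)\geq0$ for every $X\in\MaG$.
\end{lemma}
\begin{proof}
Let $\md\in\delta$, and let $f$ be a function on $\lm$ with $\md+\div(f)\geq0$. Evaluating at $v^i$ gives $f(v^i)\geq f(v)$. Hence the restriction $f_0$ of $f$ to $V(G)$ satisfies $\md+\div(f_0)\geq0$ on $G$. On the set $Z$ where $f_0$ is minimal we get $\md(v)\geq(v\cdot Z^c)$, and Remark~\ref{sub} applies with $M=\O_{X_Z}$.
\end{proof}

\subsection{Two bounds for the combinatorial rank}
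The first bound depends only on the degree, and it ignores loops and weights. It is the source of the large combinatorial ranks in Theorems~\ref{A} and~\ref{B}.

\begin{lemma}\label{low}
For every $\md\in\Div^d(G)$ we have $r_G(\md)\geq\lfloor(d-b)/2\rfloor$.
\end{lemma}
\begin{proof}
We may assume $m:=\lfloor(d-b)/2\rfloor\geq0$. Let $\me$ be effective of degree $m$ on $\lm$, and let $\me_0$ be obtained from it by replacing each $v^i$ by $v$. The divisor $\md-2\me_0$ has degree at least $b$, so it is equivalent to an effective divisor on $G_0$, and hence on $\lm$. Since $2\me\sim2\me_0$, the same holds for $\md-\me\sim(\md-2\me_0)+\me$.
\end{proof}

Given a total order on the vertices, let $\ind(v)$ be the number of edges joining $v$ to smaller vertices. The second bound is a weighted form of \cite[Lemma~3.2]{BN}.

\begin{lemma}\label{up}
For every total order on $V(G)$ and every $\md\in\Div(G)$,
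$$
r_G(\md)+1\leq\sum_{v\in V(G)}\eta_{g(v)}\bigl(\md(v)-\ind(v)\bigr).
$$
\end{lemma}
\begin{proof}
Let $m_v$ be the term of $v$ in the sum, and set $j_v=\min\{m_v,g(v)\}$. The definition of $\eta$ gives $m_v+j_v>\md(v)-\ind(v)$. The effective divisor
$$
\me=\sum_v\bigl((m_v-j_v)v+v^1+\cdots+v^{j_v}\bigr)
$$
has degree $\sum m_v$, and
$$
\md-\me\sim\md':=\sum_v\bigl((\md(v)-m_v-j_v)v+v^1+\cdots+v^{j_v}\bigr).
$$
Extend the order to $\lm$ by placing the new vertices last. Then $\md'(w)<\ind(w)$ for every vertex $w$ of $\lm$. Given any function $f$, let $w$ be the first vertex at which $f$ is minimal. We have $\div(f)(w)\leq-\ind(w)$, so $\md'+\div(f)$ is not effective. Therefore $r_G(\md)<\sum m_v$.
\end{proof}

\subsection{Bridges}
Let $G$ be the union of two disjoint graphs $G_1,G_2$ and a bridge with endpoints $v_i\in V(G_i)$. Write $X=X_1\cup X_2$ and $\md=\md_1+\md_2$ accordingly. The following is a variant of the bridge formulas of \cite{KY2}.

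\begin{lemma}\label{bridge}
With this notation:
\begin{enumerate}
\item $h(X,\md)$ is at least the minimum of the two numbers
$$h(X_1,\md_1)+h(X_2,\md_2-v_2),\qquad h(X_1,\md_1-v_1)+h(X_2,\md_2).$$
\item $r_G(\md)+1\leq\bigl(r_{G_1}(\md_1)+1\bigr)+\bigl(r_{G_2}(\md_2-v_2)+1\bigr)$, and likewise with the indices exchanged.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $p=X_1\cap X_2$. We claim that there is $L_i\in\Pic^{\md_i}(X_i)$ with both $h^0(L_i)=h(X_i,\md_i)$ and $h^0(L_i(-p))=h(X_i,\md_i-v_i)$. If these two maxima are equal, choose $L_i(-p)$ attaining the second. Otherwise choose $L_i$ attaining the first, and use $h^0(L_i(-p))\geq h^0(L_i)-1$.

Glue $L_1$ and $L_2$ to a line bundle $L$. Then $h^0(L)=h^0(L_1)+h^0(L_2)$ if $p$ is a base point of both, and $h^0(L)$ is one less otherwise. In either case $h^0(L)$ is the stated minimum.

(2) Choose effective divisors $\me_i$ on $G_i^\bullet$, of the smallest possible degrees, such that neither $\md_1-\me_1$ nor $\md_2-v_2-\me_2$ is equivalent to an effective divisor. Suppose that $\md-\me_1-\me_2+\div(f)\geq0$, and set $a=f(v_1)-f(v_2)$. Then $\md_1-\me_1+av_1$ and $\md_2-\me_2-av_2$ are equivalent to effective divisors on $G_1^\bullet$ and $G_2^\bullet$. The first forces $a\geq1$ and the second forces $a\leq0$, a contradiction.
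\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We use a variant of the special curves of \cite{CLM}. For every $v$ choose a separable double cover $C_v\to\PP^1$ with the required geometric genus and number of nodes. Assign to the edges of $G_0$ distinct points of $\PP^1$ over which all these covers are \'etale, and glue the components at points lying over them. This gives $X\in\MaG$ with a map $\pi:X\to\PP^1$ of degree $2$ on every component. Fix $\md\in\delta$ with $\rmax(X,\md)=r(X,\delta)$, and set $h=h(X,\md)$.

Normalize $X$ at the $b$ nodes corresponding to the edges outside a spanning tree of $G_0$, and call the resulting curve $X'$. Then $h\geq h(X',\md)-b$. By Lemma~\ref{bridge}(1) and induction on the number of vertices, there is a total order such that
$$h(X',\md)\geq\sum_v\eta_{g(v)}\bigl(\md(v)-\ind'(v)\bigr),$$
where $\ind'$ counts only edges of the tree. Since $\ind'\leq\ind$, Lemma~\ref{up} gives $r_G(\delta)+1\leq h+b$.

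Next, every non-empty $Z\subset V(G)$ contains a vertex $v$ with $\md(v)-(v\cdot Z^c)<2h$. Otherwise Remark~\ref{sub}, applied to the restriction of $\pi^*\O(h)$ to $X_Z$, would give $h\geq h+1$. Order $V(G)$ by choosing, at each step, such a vertex in the set $Z$ of those not yet chosen. Every term in Lemma~\ref{up} is then at most $2h$, so $r_G(\delta)+1\leq2nh$.
\end{proof}

\section{Where the two ranks agree}\label{sec2}

For a class $\delta$ of degree $d$ and rank $r$ on a graph of genus $g$ we set
$$
r^*:=r_G(\mk_G-\delta)=r-d+g-1,\qquad c:=d-2r.
$$
So $c$ is the Clifford index, and
\begin{equation}\label{num}
g=r+r^*+c+1,\qquad d=2r+c,\qquad 2g-2-d=2r^*+c.
\end{equation}
The condition in Theorem~\ref{A} reads $\min\{r,r^*,c\}\leq0$. The only case requiring work is $c=0$.

\subsection{Clifford index zero}
By the \emph{$2$-edge-connected components} of $G$ we mean the connected components, with their loops and weights, of the graph obtained by deleting all bridges.

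\begin{defi}
A \emph{hyperelliptic involution} of a bridgeless graph $G$ is an automorphism $\iota$ of $G_0$ with $\iota^2=1$, which fixes every vertex $v$ with $g(v)>0$, and such that the topological quotient $G_0/\iota$ is a tree (possibly a point).
\end{defi}

\begin{lemma}\label{inv}
Suppose that $G$ has a class of degree $2r$ and rank $r$, with $1\leq r\leq g-2$. Then every $2$-edge-connected component $G'$ of $G$ has a hyperelliptic involution.
\end{lemma}
\begin{proof}
If $G'$ has genus at most $1$, it has a single vertex or it is a weightless cycle. We take the identity or a reflection. Assume now that its genus is at least $2$.

Let $\Gamma'\subset\Gamma$ be the metric graphs of $(G')^\bullet\subset\lm$, with all edge lengths equal to $1$. A divisor has the same rank on $\lm$ and on $\Gamma$, by \cite{HKN}. Coppens \cite{Cop} proves that a metric graph of genus $g$ with a divisor of degree $2r$ and rank $r$, where $2\leq r\leq g-2$, has a divisor of degree $2$ and rank $1$. So $\Gamma$ has such a divisor. The retraction $\Gamma\to\Gamma'$ pushes $\div(f)$ forward to $\div(f_{|\Gamma'})$, hence $\Gamma'$ has one too.

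By \cite[Thm~1.3]{Chan}, a metric graph with no points of valence $1$ and with a divisor of degree $2$ and rank $1$ has an isometric involution $\iota$ whose quotient is a tree. (The quotient in \cite{Chan} collapses the edges joining two exchanged vertices. Letting $\iota$ reverse each of these edges, the topological quotient is a tree as well.)

The involution of $\Gamma'$ permutes the points of valence at least $3$. Hence it permutes the points at integer distance from them, which are the vertices of $(G')^\bullet$. As the quotient is a tree, $\iota$ acts as $-1$ on $H_1(\Gamma')$, so it maps each cycle through $v$ and $v^i$ to itself. It fixes $v$, the only point of valence at least $3$ on that cycle. Therefore $\iota$ restricts to a hyperelliptic involution of $G'$.
\end{proof}

\subsection{Hyperelliptic graphs in any characteristic}
In characteristic other than $2$, the next result is essentially that of \cite{KY1} and \cite{KY2}. We follow their plan of smoothing the bridgeless pieces and then gluing along bridges, but we use a smoothing which exists in every characteristic.

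\begin{thm}\label{hyp}
Suppose that every $2$-edge-connected component of $G$ has a hyperelliptic involution. Then there is $X\in\MaG$ such that $r(X,\delta)=r_G(\delta)$ for all $\delta\in\Pic(G)$.
\end{thm}
\begin{proof}
By (F3) we need $X$ such that $h(X,\md)\geq r_G(\md)+1$ for all $\md$. By Lemma~\ref{bridge} this property is preserved when two curves are joined at one point. So we may assume that $G$ is bridgeless, with hyperelliptic involution $\iota$.

\smallskip\noindent{\bf Step 1: the curve.}
No edge of $G_0$ is fixed pointwise, for it would be a bridge. So an edge is either reversed by $\iota$ or exchanged with another edge. The exchanged pairs are the edges of a tree $T$ whose vertices are the orbits of $\iota$ on $V(G)$.

For each orbit $t$ we choose a double cover $X_t\to Y_t=\PP^1$. If $t=\{v\}$, it is an integral separable cover whose geometric genus and number of nodes are the weight and the number of loops of $v$. If $t=\{v,w\}$ with $v\neq w$, it consists of two copies of $Y_t$, glued over $(v\cdot w)$ distinct points.

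Glue the $Y_t$ according to $T$, at distinct points over which the covers are \'etale. Then glue the points above them according to $G$. We obtain $X\in\MaG$ and a finite flat map $\pi:X\to Y$ of degree $2$ onto a tree of rational curves. It is \'etale over the nodes of $Y$.

The line bundle $N=(\pi_*\O_X/\O_Y)^{-1}$ has degree $2-\chi(\O_{X_t})\geq0$ on $Y_t$. Hence $N$ and $N^2$ are globally generated and have no $H^1$. In particular $\pi_*\O_X\cong\O_Y\oplus N^{-1}$. So $X$ is defined in the total space of $N$ by an equation
$$y^2+\alpha y+\beta=0,\qquad \alpha\in H^0(N),\quad \beta\in H^0(N^2).$$

\smallskip\noindent{\bf Step 2: a regular deformation.}
Let $R=\Bbbk[[\varpi]]$. By repeatedly blowing up smooth points of the special fiber of $\PP^1_R$, we get a regular surface $\Y$ with special fiber $Y$ and generic fiber $\PP^1$. A line bundle on $Y$ is determined by its multidegree, so it extends to $\Y$. Extend $N$ to $\mathcal N$. By the vanishing of $H^1$, the sections $\alpha,\beta$ extend to sections $\tilde\alpha,\tilde\beta$. For the same reason there is $\theta\in H^0(\Y,\mathcal N^2)$ which is nonzero at the images of the nodes of all the $X_t$. For $\lambda\in\Bbbk$, let $\X\to\Y$ be the double cover
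$$
y^2+\tilde\alpha y+\tilde\beta+\lambda\varpi\theta=0.
$$
Its special fiber is $X$. It is regular at the smooth points of $X$. It is also regular over the nodes of $Y$, where it is \'etale over $\Y$. At a node $p$ of some $X_t$ the total space of $\mathcal N$ is smooth over $R$, so $\varpi\theta\notin\mathfrak m_p^2$. Hence the equation lies in $\mathfrak m_p^2$ for at most one value of $\lambda$. For general $\lambda$, therefore, $\X$ is regular along $X$. The $C_v$ are then Cartier divisors, and the multidegrees of the $\O_\X(C_v)_{|X}$ generate $\Prin(G)$.

Fix a vertex $v$ with orbit $t$, and set $\xi=[v+\iota(v)]\in\Pic^2(G)$. Let $m\geq0$ and $\md\in m\xi$. Take a line bundle on $\Y$ of degree $m$ on $Y_t$ and $0$ on the other components. Pull it back to $\X$, and twist it by the $C_w$ so that its multidegree on $X$ becomes $\md$. On the generic fiber this bundle is the pull-back of $\O_{\PP^1}(m)$, so $h(X,\md)\geq m+1$ by semicontinuity. Together with (F3) this gives
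\begin{equation}\label{mxi}
m\leq r(X,m\xi)\leq r_G(m\xi).
\end{equation}

\smallskip\noindent{\bf Step 3: arbitrary classes.}
Let $\delta$ have degree $d$ and rank $r$. We always have $r(X,\delta)\geq\max\{-1,d-g\}$, so we may assume $r\geq0$ and $r^*\geq0$. By (F1) and \eqref{mxi},
\begin{align*}
r_G(\delta-r\xi)&=r_G(\mk_G-\delta+r\xi)+d-2r-g+1\\
&\geq r^*+r+d-2r-g+1=0.
\end{align*}
By Lemma~\ref{eff}, $\delta=r\xi+[\me]$ with $\me\geq0$. For every $\md\in\delta$, Remark~\ref{sub} and \eqref{mxi} now give $h(X,\md)\geq h(X,\md-\me)\geq r+1$.
\end{proof}

\begin{prop}\label{pos}
Identity \eqref{conj} holds whenever $\min\{r,r^*,c\}\leq0$.
\end{prop}
\begin{proof}
If $r\leq0$, use (F3) and Lemma~\ref{eff}. The case $r^*\leq0$ follows from this by (F1) and (F2). If $r,r^*\geq1$, then $c\geq0$ by Clifford's inequality, so $c=0$. By \eqref{num} we have $1\leq r\leq g-2$, and Lemma~\ref{inv} and Theorem~\ref{hyp} apply.
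\end{proof}

\section{Where the two ranks differ}\label{sec3}

The constructions below rest on one observation. Let $x$ be a vertex with $g(x)=1$, carrying a divisor of degree $1$. A line bundle has only one section on $C_x$ up to scalars, so a pencil cannot separate the points of $C_x$. On the other hand, the bound of Lemma~\ref{low} does not depend on $g(x)$.

\subsection{All remaining values of the invariants}

\begin{prop}\label{neg}
Let $r,r^*,c\geq1$, and define $g$ and $d$ by \eqref{num}. There are a graph $G$ of genus $g$ and $\md\in\Div^d(G)$ such that
$$r_G(\md)=r\qquad\text{and}\qquad\rmax(X,\md)\leq r-1\quad\text{for all } X\in\MaG.$$
The graph can be chosen stable, or else weightless and loopless.
\end{prop}
\begin{proof}
Let $G_0$ be the following graph, in which $u$ and $w$ are joined by $c-1$ edges.
$$
\xymatrix@C=3pc@R=1pc{
&x\ar@{-}[dl]\ar@{-}[dr]&\\
u\ar@{=}[rr]^{c-1}&&w\\
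&y\ar@{-}[ul]\ar@{-}[ur]&
}
$$
Then $b=c$. Set $\gamma:=r+r^*-1\geq r$, and add weights or loops so that
$$g(u)=0,\qquad g(x)=g(y)=1,\qquad g(w)=\gamma.$$
The resulting graph $G$ has genus $c+2+\gamma=g$. We take
$$\md=x+y+(2r+c-2)w.$$
Since $\gamma\geq r$, we have $\eta_\gamma(2r-1)=r$ and $\eta_\gamma(2r-3)=r-1$.

Lemma~\ref{low} gives $r_G(\md)\geq r$. Lemma~\ref{up}, with the order $x<u<y<w$, gives
$$r_G(\md)+1\leq\eta_1(1)+\eta_0(-1)+\eta_1(0)+\eta_\gamma(2r-3)=r+1.$$
So $r_G(\md)=r$.

Now let $X\in\MaG$ and $L\in\Pic^{\md}(X)$. Set $W=H^0(X,L)$, and let $W_0\subset W$ be the subspace of sections vanishing on $C_u$. It has codimension at most $1$, because $L$ is trivial on $C_u$. Let $D=C_u\cap C_w$, a divisor of degree $c-1$ on $C_w$.

A section vanishing on $C_u$ and $C_w$ has two zeroes on each of $C_x$ and $C_y$, so it is zero. Hence $W_0$ injects into $H^0(C_w,L(-D))$, and $\dim W_0\leq\eta_\gamma(2r-1)=r$. If $W=W_0$, we are done.

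Otherwise some section is nowhere zero on $C_u$. Its restriction to $C_x$ spans the one-dimensional space $H^0(C_x,L)$, and it does not vanish at $C_x\cap C_u$. Therefore every element of $W_0$ vanishes identically on $C_x$, and likewise on $C_y$. So the elements of $W_0$ have two more prescribed zeroes on $C_w$, and $\dim W_0\leq\eta_\gamma(2r-3)=r-1$. In both cases $\dim W\leq r$.

If $c\geq2$ the graph $G$ is stable. If $c=1$, replace the path $x,u,y$ by a single edge, which gives a stable graph. The rank is computed as before, using the order $x<y<w$. The bound on $h^0$ persists, because inserting at a node a rational curve on which $L$ is trivial does not change $h^0$.

Finally, choose $G$ weightless and replace it by $\lm$. This does not change $r_G(\md)$. A line bundle of multidegree $\md$ on a curve dual to $\lm$ is trivial on the components $C_{v^i}$. Contracting them gives a line bundle with the same $h^0$ on a curve in $\MaG$.
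\end{proof}

\begin{example}
The smallest case, $r=r^*=c=1$, is a triangle with three vertices of weight $1$ and $\md=(1,1,1)$. Here $g=4$, $d=3$, $r_G(\md)=1$ and $\ralg(G,[\md])=0$. It is a close relative of Luo's example of a divisor of rank one which does not lift to a smooth curve; see \cite[Section~5]{ABBR}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{A}]
The first assertion and the last follow from Propositions~\ref{pos} and~\ref{neg}. If $r,r^*,c\geq1$, then $3\leq d\leq2g-5$ by \eqref{num}. Conversely, if $3\leq d\leq2g-5$, the choice $r=\max\{1,d-g+2\}$ makes $r,r^*,c\geq1$. Such a degree $d$ exists if and only if $g\geq4$.
\end{proof}

\begin{remark}\label{strong}
For semistable $G$ and $d\geq2g-2$, \cite[Thm~2.9]{Cap} gives more than \eqref{conj}: some $\md\in\delta$ satisfies $\rmax(X,\md)=r_G(\delta)$ for \emph{every} $X\in\MaG$. The exact range of this stronger statement is $\min\{r,r^*\}\leq0$; in terms of the degree alone, it is $d\leq1$ or $d\geq2g-3$.

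Indeed, by \cite[Thm~A]{BCM} every class has a representative with $\rmax(X,\md)\leq r_G(\delta)$ for all $X$. With Lemma~\ref{eff} and Riemann--Roch, this proves the statement when $r\leq0$ or $r^*\leq0$. When $r,r^*\geq1$ it fails by Proposition~\ref{neg} if $c\geq1$. If $c=0$ it fails for a single vertex of weight $g$, taking $X$ non-hyperelliptic.
\end{remark}

\subsection{All pairs of ranks}
To prove Theorem~\ref{B} we place vertices like $x$ and $y$ above on the edges of an expander. The count in Step 3 below is analogous to the way Alon, Bishnoi, Das and Neri \cite{ABDN} combine a code with a graph of large integrity to construct strong blocking sets. We need two simple lemmas.

\begin{lemma}\label{exp}
For every $r\geq1$ there is a loopless multigraph $H$, not necessarily connected, with $6r$ vertices and $27r$ edges, in which any two disjoint sets of at least $2r$ vertices are joined by an edge.
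\end{lemma}
\begin{proof}
Choose $27r$ ordered pairs of vertices, independently and uniformly. One pair joins two given disjoint sets of size $2r$ with probability $2/9$. There are at most $3^{6r}$ choices of the two sets, and $3^6(7/9)^{27}<1$. So for some outcome all such sets are joined. Replace any loops by arbitrary edges.
\end{proof}

\begin{lemma}\label{loop}
If $G'$ is obtained from $G$ by adding a loop, then for every $\delta\in\Pic(G)=\Pic(G')$
$$\ralg(G,\delta)-1\leq\ralg(G',\delta)\leq\ralg(G,\delta).$$
\end{lemma}
\begin{proof}
Normalizing $X'\in M^{\rm alg}(G')$ at the new node gives $\nu:X\to X'$ with $X\in\MaG$, and every $X$ arises in this way. The map $\nu^*:\Pic^{\md}(X')\to\Pic^{\md}(X)$ is onto, and $h^0(\nu^*L)-1\leq h^0(L)\leq h^0(\nu^*L)$. These inequalities are preserved by the maxima and the minimum defining $\ralg$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
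Set $b=d-2r\geq27r$. Let $H$ be as in Lemma~\ref{exp}, with vertices $1,\ldots,6r$. Add arbitrary non-loop edges to $H$ to get a multigraph $H'$ with $b$ edges.

Consider the graph with vertices $u$, $u'$, $x_1,\ldots,x_{6r}$, and $y_e$ for $e\in E(H')$. Its edges are as follows: $u$ is joined to $u'$ and to every $x_i$, and $y_e$ is joined to $x_i$ and $x_j$, where $i,j$ are the ends of $e$. This graph is connected of genus $b$. Let $\delta$ be the class of
$$
\md=2r\,u+\sum_{e\in E(H')}y_e,
$$
which has degree $d$.

It remains to add $g-b$ loops; note that $g-b=g-d+2r\geq28r$. Number the edges of $H$. For $0\leq t\leq27r$, let $G^{(t)}$ be obtained by attaching one loop at $y_e$ for each of the first $t$ edges $e$ of $H$, and the other $g-b-t\geq r$ loops at $u'$. Every $G^{(t)}$ is weightless of genus $g$.

\smallskip\noindent{\bf Step 1: $r_{G^{(t)}}(\delta)=r$ for all $t$.}
Lemma~\ref{low} gives one inequality. For the other, note that $u\sim u'$, so $\delta$ contains $2r\,u'+\sum y_e$. Apply Lemma~\ref{up} to this divisor, ordering $u'$ first, then $u$, then the $x_i$, then the $y_e$. The term of $u'$ is $\eta_{g(u')}(2r)=r+1$, since $g(u')\geq r$. At every other vertex the argument of $\eta$ is $-1$, so the term vanishes.

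\smallskip\noindent{\bf Step 2: $\ralg(G^{(0)},\delta)=r$.}
Choose $X=X_1\cup C_{u'}$ with $C_{u'}$ a double cover of $\PP^1$. The curve $X_1$ has genus $b$. So for any multidegree $\md_1$ on $X_1$, of total degree $a_1$, and for any $a_2\in\Z$,
$$
h(X_1,\md_1)\geq\max\{0,a_1-b+1\}\geq\frac{a_1-b+1}{2},\qquad h(C_{u'},a_2)\geq\frac{a_2+1}{2}.
$$
Apply Lemma~\ref{bridge}(1) to any $\md'\in\delta$. In both terms of the minimum we have $a_1+a_2=d-1$, so
$$h(X,\md')\geq\frac{d-b+1}{2}=r+\frac12.$$
Hence $r(X,\delta)\geq r$, and (F3) gives equality.

\smallskip\noindent{\bf Step 3: $\ralg(G^{(27r)},\delta)=0$.}
By Lemma~\ref{eff} it suffices to show that $h^0(X,L)\leq1$ for every $X$ dual to $G^{(27r)}$ and every $L\in\Pic^{\md}(X)$. Suppose that $W\subset H^0(X,L)$ has dimension $2$.

A section vanishing on $C_u$ vanishes on $C_{u'}$ and on all the $C_{x_i}$, where $L$ has degree $0$. It then has two zeroes on each $C_{y_e}$, so it is zero. Thus a nonzero section restricts to a nonzero section of $\O(2r)$ on $C_u\cong\PP^1$. In particular,
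\begin{equation}\label{few}
\text{a nonzero section vanishes on at most $2r$ of the curves $C_{x_i}$.}
\end{equation}

Let $B$ be the set of indices $i$ such that all of $W$ vanishes on $C_{x_i}$; then $|B|\leq2r$. For $i\notin B$, the sections in $W$ vanishing on $C_{x_i}$ form a line $W_i\subset W$.

Let $e$ be an edge of $H$ with ends $i,j\notin B$. The curve $C_{y_e}$ has arithmetic genus $1$ and $L$ has degree $1$ on it, so $h^0(C_{y_e},L)=1$. Hence some nonzero element of $W$ vanishes on $C_{y_e}$, and therefore also on $C_{x_i}$ and $C_{x_j}$. So $W_i=W_j$. It follows that $W_i$ is constant on every connected component $K$ of $H-B$. By \eqref{few},
$$|K|\leq2r-|B|.$$

The graph $H-B$ has at least $4r$ vertices. Add its components one at a time until their union $A$ has at least $2r$ vertices. Then $|A|<4r-|B|$, so more than $2r$ vertices lie outside $A\cup B$. No edge of $H$ joins them to $A$, which contradicts the choice of $H$.

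\smallskip\noindent{\bf Step 4: intermediate values.}
The graphs $G^{(t)}$ and $G^{(t+1)}$ are each obtained by adding one loop to the same graph. By Lemma~\ref{loop}, the algebraic ranks of $\delta$ on them differ by at most $1$. So, as $t$ goes from $0$ to $27r$, the integer $\ralg(G^{(t)},\delta)$ takes every value between $r$ and $0$.
\end{proof}

For $s=0$ and $d=29r$ the graph just constructed has $b=27r$ and $n=33r+2$, while $r_G(\delta)=r$. So neither $b$ nor $2n$ in Theorem~\ref{C} can be replaced by a sublinear function.

The graphs of Theorem~\ref{B} have large Clifford index. Our last example, which elaborates on the weighted two-vertex example of \cite{CLM}, shows that $r_G-\ralg$ is already unbounded when $c=1$.

\begin{example}\label{cliffone}
Let $r\geq1$. Let $G$ have two vertices $v_1,v_2$, of weights $0$ and $1$, joined by $m>(r+1)^2$ edges, and let $\md=(r,r+1)$. Then $r_G(\md)\geq r$, because $(r+1)v_2$ has rank $r$ on the cycle of $\lm$ attached at $v_2$. Equality holds by Lemma~\ref{up}.

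Let $L\in\Pic^{\md}(X)$ have $h^0(L)=s+1\geq2$. Since $m>r+1$, restriction of sections to either component is injective. We get maps $C_{v_i}\to\PP^s$ whose images are non-degenerate curves $Z_i$ of degree at most $r+1$. A form of degree $r+1$ vanishing on $Z_1$ gives a section of $L^{r+1}$ with $m$ zeroes on $C_{v_2}$, so it vanishes on $Z_2$. Such forms cut out $Z_1$ as a set, hence $Z_2=Z_1$ is rational. Therefore $C_{v_2}\to Z_2$ has degree at least $2$, and $2s\leq2\deg Z_2\leq r+1$. We conclude that
$$r_G(\md)-\ralg(G,[\md])\geq\lfloor r/2\rfloor=\lfloor(d-1)/4\rfloor.$$
We do not know whether $r_G-\ralg$ can ever exceed $(d+1)/4$ for $d\geq0$.
\end{example}

We close with a list of what has been proved.

\begin{summ}
Over any algebraically closed field, the following hold.
\begin{enumerate}
\item Identity \eqref{conj} holds for all classes of genus $g$, degree $d$ and rank $r$ exactly when $r\leq0$, or $r\leq d-g+1$, or $d\leq2r$.
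\item It holds for all classes of genus $g$ and degree $d$ exactly when $d\leq2$ or $d\geq2g-4$.
\item Every pair $(r,s)$ with $0\leq s\leq r$ and $r\geq1$ occurs as $(r_G,\ralg)$, in every genus $g\geq55r$.
\item One always has $r_G\leq\ralg+b$ and $r_G+1\leq2n(\ralg+1)$.
\end{enumerate}
\end{summ}

\begin{thebibliography}{ABDN}

\bibitem[ABDN]{ABDN} N. Alon, A. Bishnoi, S. Das, A. Neri, \emph{Strong blocking sets and minimal codes from expander graphs}, arXiv:2305.15297.

\bibitem[ABBR]{ABBR} O. Amini, M. Baker, E. Brugall\'e, J. Rabinoff, \emph{Lifting harmonic morphisms II: tropical curves and metrized complexes}, Algebra Number Theory 9 (2015), 267--315.

\bibitem[AC]{AC} O. Amini, L. Caporaso, \emph{Riemann--Roch theory for weighted graphs and tropical curves}, Adv. Math. 240 (2013), 1--23.

\bibitem[BN]{BN} M. Baker, S. Norine, \emph{Riemann--Roch and Abel--Jacobi theory on a finite graph}, Adv. Math. 215 (2007), 766--788.

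\bibitem[BCM]{BCM} M. Barbosa, K. Christ, M. Melo, \emph{Clifford representatives via the uniform algebraic rank}, arXiv:2406.03987.

\bibitem[Cap]{Cap} L. Caporaso, \emph{Rank of divisors on graphs: an algebro-geometric analysis}, in: A celebration of algebraic geometry, Clay Math. Proc. 18 (2013); arXiv:1204.3487.

\bibitem[CLM]{CLM} L. Caporaso, Y. Len, M. Melo, \emph{Algebraic and combinatorial rank of divisors on finite graphs}, J. Math. Pures Appl. 104 (2015), 227--257.

\bibitem[Ch]{Chan} M. Chan, \emph{Tropical hyperelliptic curves}, J. Algebraic Combin. 37 (2013), 331--359; arXiv:1110.0273.

\bibitem[Co]{Cop} M. Coppens, \emph{Clifford's theorem for graphs}, Adv. Geom. 16 (2016); arXiv:1304.6101.

\bibitem[EKS]{EKS} D. Eisenbud, J. Koh, M. Stillman, \emph{Determinantal equations for curves of high degree}, with an appendix with J. Harris, Amer. J. Math. 110 (1988), 513--539.

\bibitem[HKN]{HKN} J. Hladk\'y, D. Kr\'al', S. Norine, \emph{Rank of divisors on tropical curves}, J. Combin. Theory Ser. A 120 (2013), 1521--1538.

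\bibitem[KY1]{KY1} S. Kawaguchi, K. Yamaki, \emph{Rank of divisors on hyperelliptic curves and graphs under specialization}, Int. Math. Res. Not. (2015); arXiv:1304.6979.

\bibitem[KY2]{KY2} S. Kawaguchi, K. Yamaki, \emph{Algebraic rank on hyperelliptic graphs and graphs of genus $3$}, Kyoto J. Math. 56 (2016); arXiv:1401.3935.

\bibitem[Len]{Len} Y. Len, \emph{A note on algebraic rank, matroids, and metrized complexes}, Math. Res. Lett. 24 (2017); arXiv:1410.8156.

\end{thebibliography}

\end{document}
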